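\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\Ubar}{\overline{\mathcal U}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\SL}{\operatorname{SL}}

\title{Coboundary expansion of KMS complexes, uniformly in the dimension}
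\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oppenheim and Valentiner-Branth proved that $n$-dimensional Kac--Moody--Steinberg (KMS) complexes of classical type are cosystolic expanders in degrees at most $n-2$, provided that the field is large compared with $n$. We show that in each degree $j\le n-2$, both the required field size and the expansion constant depend on $j$ alone. This holds for all types and all Abelian coefficient groups.

We then determine, with the same uniformity, when a congruence KMS complex in characteristic $p$ is a coboundary expander. For $2\le j\le n-2$, it is one in all degrees up to $j$ if and only if $p$ is invertible on the coefficients and the underlying finite group has no cohomology in degrees $1,\dots,j+1$. In particular, for odd $p$, the complexes of level $t^s$ of every untwisted affine type are $\F_2$-coboundary expanders in all degrees up to $n-2$.

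Both results come from filling cycles inside subcomplexes of a building that are in general position and whose size does not depend on the rank.
\end{abstract}

\section{Introduction}

Edge expansion of graphs has two analogues in higher degrees. In a \emph{cosystolic expander}, a cochain with small coboundary is close to a cocycle, and non-zero cohomology classes have only heavy representatives. In a \emph{coboundary expander}, the cohomology also vanishes. The first cosystolic expanders of bounded degree came from Ramanujan complexes \cite{KKL,EK}. Oppenheim and Valentiner-Branth \cite{OV1} obtained them in every dimension from coset complexes.

We strengthen their theorem in three ways. We remove the restriction on the type, we remove the dependence on the dimension, and we decide when cosystolic expansion improves to coboundary expansion.

\subsection{KMS complexes}

KMS complexes were introduced by Grave de Peralta and Valentiner-Branth \cite{GV}. An $n$-dimensional KMS complex is built from a generalized Cartan matrix of rank $n+1$, a finite field $\F_q$, and a finite quotient $\Ubar$ of the associated KMS group. Its links are opposite complexes in spherical buildings.

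The main examples are the \emph{congruence} KMS complexes. For these the matrix is of untwisted affine type, and $\Ubar$ arises by reducing a subgroup of a Chevalley group $G(\F_q[t])$ modulo an ideal. Definitions are in Section~\ref{sec:prelim}.

\subsection{Main results}

Call a KMS complex classical if no proper subdiagram of its Dynkin diagram has an exceptional component. By \cite{OV1}, the proper links of a classical $n$-dimensional KMS complex are $\varepsilon(n)$-coboundary expanders when $q>2^{2n-1}$, and its $(n-1)$-skeleton is a cosystolic expander when $q\ge q_0(n)$. The coefficients there are finitely generated Abelian groups.

We write $h^j_{\cb}$ and $h^j_{\cs}$ for the coboundary and cosystolic expansion constants in degree $j$.

\begin{theorem}\label{thm:links}
For every $j\ge0$ there are $q_j$ and $\varepsilon_j>0$ with the following property. Let $X$ be a KMS complex of any type and any dimension over $\F_q$, with $q\ge q_j$. Let $L$ be the link of a non-empty simplex, with $\dim L>j$. Then $h^j_{\cb}(L;\A)\ge\varepsilon_j$ for every Abelian group $\A$.
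\end{theorem}

\begin{theorem}\label{thm:cosys}
For every $j\ge0$ there are $q_j$ and $\varepsilon_j,\mu_j>0$ with the following property. Let $X$ be a KMS complex of any type and any dimension $n\ge j+2$ over $\F_q$, with $q\ge q_j$, and let $\A$ be an Abelian group. Then $h^j_{\cs}(X;\A)\ge\varepsilon_j$, and every $j$-cocycle that is not a coboundary has norm at least $\mu_j$.
\end{theorem}

Our principal result describes coboundary expansion of the complexes themselves.

\begin{theorem}\label{thm:cob}
For every $j\ge1$ there are $q_j$ and $\varepsilon_j>0$ with the following property. Let $X$ be a congruence KMS complex of dimension $n\ge j+2$, with finite group $\Ubar$, over a field of characteristic $p$ and size $q\ge q_j$. Let $\A$ be an Abelian group. If multiplication by $p$ is bijective on $\A$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $h^i_{\cb}(X;\A)\ge\varepsilon_j$ for $0\le i\le j$;
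\item[(ii)] $H^i(X;\A)=0$ for $1\le i\le j$;
\item[(iii)] $H^i(\Ubar;\A)=0$ for $1\le i\le j+1$.
\end{enumerate}
If $j\ge2$ and multiplication by $p$ is not bijective on $\A$, then (i) and (ii) fail.
\end{theorem}

\begin{corollary}\label{cor:tower}
Let $1\le j\le n-2$ and $q\ge q_j$, and let $G$ be a simply connected simple Chevalley group of rank $n$. Its congruence KMS complexes $X_s$ of level $t^s$, for large $s$, form an infinite family of bounded degree. They satisfy $h^i_{\cb}(X_s;\A)\ge\varepsilon_j$ for all $i\le j$ and all $\Z[1/p]$-modules $\A$.
\end{corollary}

The level matters. The type $\widetilde A_n$ complexes of irreducible level, which are the explicit example in \cite{OV1}, have $H^2(X;\F_2)\ne0$ for $n\ge4$ and large odd $q$ (Example~\ref{ex:prime}).

\subsection{Our contributions}

The closest earlier results are the following.
\begin{itemize}
\item Theorems~\ref{thm:links} and~\ref{thm:cosys} extend the two main theorems of \cite{OV1}, which build on Abramenko's work on classical opposite complexes \cite{Abr}. Marchionna \cite{Mar} recently proved rational acyclicity of opposite complexes in all types, for fields that are large compared with the rank. Dimension-free constants for buildings of type $A$ are due to Dikstein and Dinur \cite{DD}.
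\item Coboundary expansion in degree one was proved for Kaufman--Oppenheim complexes in \cite{KOW} and for congruence KMS complexes in \cite{OV2}. Both papers allow non-Abelian coefficients.
\item Bounded-degree coboundary expanders were constructed in dimension two by Chapman and Lubotzky \cite{CL}, and in all higher dimensions in a recent preprint of OpenAI \cite{OAI}. That preprint treats KMS complexes of type $\widetilde A_{2d}$ and level $t^s$, over a prime field that is large compared with $d$. It obtains $\F_2$-coboundary expansion in degrees below $d$, which is half the dimension. Theorem~\ref{thm:cob} reaches degree $n-2$, covers all untwisted affine types and all levels, and gives a necessary and sufficient condition.
\end{itemize}

Our results have three limits. Like \cite{OV1}, we prove nothing about $X$ in degree $n-1$. Theorem~\ref{thm:cob} does not cover twisted affine or hyperbolic types. Finally, our numbers $q_j$ are very large, so for classical links and $j$ close to $n$ the threshold $2^{2n-1}$ of \cite{OV1} is better.

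\subsection{Proof idea}

A cone function is built one degree at a time, and each step fills a cycle of bounded size. Different cycles may be filled from different base points. Given a small cycle in a building, we choose a small simplex in general position and join it to the cycle by spheres contained in apartments. We call the resulting subcomplex a \emph{fan}. Its size does not depend on the rank, so for large $q$ it can be placed inside the opposite complex. Choosing the type of the base simplex at random makes the expansion constant independent of the rank as well.

For Theorem~\ref{thm:cob} we use fans again, now in the analogue of the building over $\F_q[t]/I$, with the chains of congruence subgroups of parabolic subgroups as coefficients. Once $p$ is inverted, a parabolic subgroup and its opposite both have the homology of their common Levi subgroup. This lets us retract a fan onto a single chamber. It follows that $\Ubar$ acts trivially on the low-degree homology of $X$.

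Several ingredients are borrowed. Averaging cone functions goes back to \cite{Gr,LMM,KO}, and the random types are in the spirit of the colour restrictions of \cite{DD}. General position arguments are standard in homological stability \cite{NS}. Our decomposition of a fan is a version of Bj\"orner's shelling \cite{Bj}, and the use of opposite parabolic subgroups is modelled on Charney's excision argument \cite{Ch}. The passage from $X$ to a congruence subgroup uses the filtration of \cite{Abr}, as \cite{OAI} does in type $\widetilde A_n$.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and quoted results. Section~\ref{sec:fans} constructs cone functions from fans. Section~\ref{sec:opp} proves Theorems~\ref{thm:links} and~\ref{thm:cosys}. Section~\ref{sec:hom} treats the homology of congruence subgroups, and Section~\ref{sec:cob} proves Theorem~\ref{thm:cob}.

\section{Preliminaries}\label{sec:prelim}

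Throughout, $k=\F_q$ has characteristic $p$, and $q\ge4$. We put $\cO=k[t]$ and $\Lambda=\Z[1/p]$.

\subsection{Simplicial complexes and expansion}

Every complex contains the empty simplex. We write $|\tau|$ for the number of vertices of a simplex $\tau$, and $\bar\tau$ for the complex of its faces. We write $C(Z)$ for the augmented integral chain complex of $Z$, \emph{graded so that $\tau$ has degree $|\tau|$}. A chain complex is \emph{$a$-connective} if its homology vanishes in degrees below $a$, and $[b]$ denotes a shift of degrees upwards by $b$. The symbols $H_i(Z)$ and $H^i(Z)$ refer to the usual grading by dimension.

Let $X$ be finite and pure. Its maximal simplices are called chambers. Choose a uniform chamber and then a uniform $j$-face of it. The norm $\|\phi\|$ of a $j$-cochain is the probability that $\phi$ is non-zero on this face. Let $B^j\subseteq Z^j$ be the coboundaries and cocycles with coefficients in $\A$, where $B^0$ consists of the constants. Then
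\[
h^j_{\cb}(X;\A)=\inf_{\phi\notin B^j}\frac{\|d\phi\|}{\|\phi-B^j\|},
\qquad
h^j_{\cs}(X;\A)=\inf_{\phi\notin Z^j}\frac{\|d\phi\|}{\|\phi-Z^j\|}.
\]
These agree if $B^j=Z^j$. Otherwise $h^j_{\cb}=0$.

Skeleta carry the weights induced from $X$. A complex is a \emph{$\lambda$-local spectral expander} if the random walk on the $1$-skeleton of every link of positive dimension, including the complex itself, has second largest eigenvalue at most $\lambda$.

\begin{theorem}[{\cite{DD}; see also \cite{EK,KM}}]\label{thm:DD}
For $j\ge0$ and $\beta>0$ there are $\lambda,\varepsilon,\mu>0$ such that the following holds for every Abelian group $\A$. Let $X$ be a weighted pure $(j+2)$-dimensional $\lambda$-local spectral expander. Suppose that its links satisfy $h^i_{\cb}(X_\tau;\A)\ge\beta$ whenever $\tau\ne\emptyset$ and $0\le i\le j+1-|\tau|$. Then $h^j_{\cs}(X;\A)\ge\varepsilon$, and $\|\phi\|\ge\mu$ for all $\phi\in Z^j\setminus B^j$.
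\end{theorem}

The first conclusion is \cite[Theorem 1.2]{DD}. The second is the lower bound on the norm of locally minimal cocycles proved there, applied to a lightest representative of the class of $\phi$. For $j=0$ the theorem is Cheeger's inequality.

\subsection{Buildings over finite rings and opposite complexes}

Let $G$ be a split connected reductive group over $k$, with split maximal torus $T$, simple roots $S$ and Weyl group $W$. Put $r=|S|$. Let $U^-$ be the product of the negative root groups. For $J\subseteq S$, let $P_J=L_JN_J$ and $P_J^-=L_JN_J^-$ be the standard parabolic subgroup and its opposite.

Let $R$ be a non-zero finite commutative $k$-algebra. The simplices of the complex $\Delta(R)$ are the cosets $gP_J(R)$, and the faces of a coset are the cosets containing it. The simplex $gP_J(R)$ has \emph{type} $S\setminus J$ and \emph{cotype} $J$. Thus $G(R)$ is the empty simplex, and $\Delta(k)$ is the spherical building of $G(k)$. We fix an order on $S$, which orients all simplices.

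Let $\sigma_F=P_{S\setminus F}(R)$ be the standard simplex of type $F$, and put $\sigma=\sigma_S$. The \emph{opposite complex} is
\[
\Delta^0=U^-(R)\,\bar\sigma\subseteq\Delta(R).
\]
The union of its cosets of cotype $J$ is $N_J^-(R)P_J(R)$, the set of $R$-points of an open subscheme of $G$. The link in $\Delta^0$ of a simplex of cotype $J$ is a copy of the opposite complex of $L_J$.

\begin{lemma}\label{lem:bigcell}
\begin{enumerate}
\item[(a)] If $R=k$, the proportion of simplices of type $F$ that lie in $\Delta^0$ is at least $1-3|F|/q$.
\item[(b)] For any $R$, simplices $\tau_1,\dots,\tau_\nu$ with $3\sum_i|\tau_i|<q$ lie in a common translate $g\Delta^0$, where $g\in G(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The proportion is $q^{\dim G/P}/|(G/P)(k)|$, where $P=P_{S\setminus F}$. This quantity is multiplicative along a chain of parabolic subgroups. So we may assume that $|F|=1$ and that $G$ is simple. Let $d_i$ and $d_i'$ be the degrees of $W$ and of $W_{S\setminus F}$. The latter group has at most three irreducible factors, and each degree occurs at most twice in each factor. The proportion is therefore
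\[
\frac{(1-q^{-1})\prod_i(1-q^{-d_i'})}{\prod_i(1-q^{-d_i})}\ \ge\ 1-\frac1q-6\sum_{d\ge2}q^{-d}\ \ge\ 1-\frac3q .
\]

(b) Membership in an open subscheme can be tested in the residue fields of $R$, each of which has at least $q$ elements. By (a) and a union bound, a suitable $g$ exists over each residue field. These elements have a common lift to $G(R)$, because $G$ is smooth.
\end{proof}

\subsection{The Kac--Moody--Steinberg complexes}

Fix a non-spherical generalized Cartan matrix, indexed by a set $\widetilde S$ of size $n+1\ge3$, whose proper principal submatrices are all spherical. For $J\subsetneq\widetilde S$, the \emph{local group} $\cU_J$ is the maximal unipotent subgroup of the Chevalley group of type $J$ over $k$. It is generated by the simple root groups $\cU_s$, $s\in J$. The KMS group $\cU$ is the colimit of the local groups.

Let $\Ubar$ be a finite quotient of $\cU$ in which the local groups embed and satisfy $\cU_J\cap\cU_K=\cU_{J\cap K}$. The corresponding \emph{KMS complex} $X$ has the cosets in $\Ubar/\cU_J$ as its simplices of cotype $J$. Each $(n-1)$-simplex lies in exactly $q$ chambers, so the weights on the $(n-1)$-skeleton agree with those used in \cite{OV1}. We use two facts from \cite{GV}.
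\begin{itemize}
\item The link of a non-empty simplex of cotype $J$ is the opposite complex of a Chevalley group of type $J$ over $k$.
\item Each one-dimensional link has second eigenvalue at most $\sqrt{3/q}$.
\end{itemize}

Now let $G$ be simple and simply connected, of rank $n$, with highest root $\theta$. Let $\bU$ be the preimage in $G(\cO)$ of the positive maximal unipotent subgroup of $G(k)$ under $t\mapsto0$. For an ideal $I$, let $\Gamma(I)$ be the kernel of $G(\cO)\to G(\cO/I)$.

The KMS group of the extended Dynkin diagram of $G$ maps onto $\bU$, and the local groups embed. The simple root groups go to $x_\alpha(k)$, for $\alpha\in S$, and to $x_{-\theta}(kt)$ \cite{GV}. We call $X$ a \emph{congruence KMS complex} if $\Ubar=\bU/\bN$, where the normal subgroup $\bN$ contains $\Gamma(I)$ for some $I\ne0$.

The conditions on the local groups hold as soon as $\bN$ avoids the finitely many non-trivial elements of the sets $\cU_J\cU_K$. In particular they hold for $\bN=\Gamma(t^s)$ with $s$ large, which we call \emph{level $t^s$}. In that case $\Ubar$ is a $p$-group.

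For $n\ge3$ and $q\ge5$, the map $\cU\to\bU$ is an isomorphism (see \cite[\S1.2]{Mar}). By the congruence subgroup property \cite{Mat}, every KMS complex of untwisted affine type is then a congruence KMS complex. The proofs below do not use this.

\section{Constructing cone functions from fans}\label{sec:fans}

In this section $G$ is any split connected reductive group with $r\ge1$.

\subsection{Fans}

Let $\Sigma=W\bar\sigma\subseteq\Delta(R)$ be the standard apartment. We identify its simplices with the faces of the arrangement of root hyperplanes, with the empty simplex at the origin. A root $\alpha$ has a constant sign $\alpha(\kappa)$ on the interior of each simplex $\kappa$. The stabilizer of $\kappa$ is the parabolic subgroup whose roots are those with $\alpha(\kappa)\ge0$.

For $F\subseteq S$, let $\Sigma_F$ consist of the simplices of $\Sigma$ that lie in the linear span of $\sigma_F$. This is a sphere of dimension $|F|-1$. The restriction of a positive root to this span is determined by $|F|$ coefficients, each between $0$ and $6$. Hence $\Sigma_F$ has at most
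\[
b(|F|)=3^{7^{|F|}}
\]
simplices, whatever the rank of $G$.

Call $F,F'\subseteq S$ \emph{conjugate} if an element of $W$ carries the span of $\sigma_{F'}$ to that of $\sigma_F$. The sets conjugate to $F$ are exactly the types of the maximal simplices of $\Sigma_F$. So they have size $|F|$, and there are at most $b(|F|)$ of them.

\begin{definition}
Let $\emptyset\ne F\subseteq S$. An \emph{$F$-fan} is a non-empty union
\[
Z=\bigcup_i gu_i\Sigma_{E_i},\qquad g\in G(R),\quad u_i\in U^-(R),\quad F\subseteq E_i\subseteq S.
\]
Its \emph{apex} is $\rho=g(-\sigma_F)$. Since $U^-(R)$ fixes $-\sigma_F$, the apex lies in each of the spheres $gu_i\Sigma_{E_i}$.
\end{definition}

\begin{lemma}\label{lem:blocks}
An $F$-fan with apex $\rho$ has a finite filtration by subcomplexes that starts with $\bar\rho$. Each further step adds a single \emph{block}
\[
\{\kappa: y\subseteq\kappa\subseteq x\},\qquad\text{where }\emptyset\ne y\subseteq x\text{ and }|x|\ge|F|.
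\]
In particular, $C(Z)$ is $|F|$-connective for every $F$-fan $Z$.
\end{lemma}

\begin{proof}
We may take $g=1$. Fix an interior point $z$ of $\rho$. For $\kappa\in\Sigma$, let $\pi(\kappa)$ be the simplex whose interior contains $z'+\epsilon z$, where $z'$ is an interior point of $\kappa$ and $\epsilon>0$ is small. The sign of a root $\alpha$ on $\pi(\kappa)$ is $\alpha(\kappa)$ if this is non-zero, and $\alpha(\rho)$ otherwise. Thus $\kappa\subseteq\pi(\kappa)$, and $\pi$ preserves $\Sigma_E$ whenever $E\supseteq F$.

Let $\ell(\kappa)$ be the number of roots whose signs on $\pi(\kappa)$ and $\rho$ differ. If $\kappa'\subseteq\kappa$, each root has on $\pi(\kappa')$ either its sign on $\pi(\kappa)$ or its sign on $\rho$. So $\ell(\kappa')\le\ell(\kappa)$, with equality only if $\pi(\kappa')=\pi(\kappa)$.

Let $x$ be in the image of $\pi$. Every root that vanishes on $x$ vanishes on $\rho$. So the span of $x$ contains $\rho$, and $|x|\ge|F|$. Write $z=\sum_v z_vv$, where $v$ runs over the vertices of $x$. Then $\pi^{-1}(x)$ consists of the faces of $x$ that contain $y=\{v:z_v\le0\}$. The face $y$ is empty exactly when $x=\rho$.

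Extend these maps to $U^-(R)\Sigma$ by $\pi(u\kappa)=u\pi(\kappa)$ and $\ell(u\kappa)=\ell(\kappa)$. To see that this is well defined, suppose that $u\kappa=u'\kappa'$. The Bruhat decomposition over a residue field of $R$ gives $\kappa=\kappa'$. The stabilizer of $\kappa$ in $U^-(R)$ is the product of the root groups with $\alpha<0$ and $\alpha(\kappa)\ge0$. Negative roots satisfy $\alpha(\rho)\ge0$, so this stabilizer also fixes $\pi(\kappa)$.

The fan is a union of fibres of $\pi$. Adding these fibres in order of increasing $\ell$ gives the filtration. The complex $C(\bar\rho)$ is acyclic. The relative chain complex of a block is acyclic if $y\ne x$, and is concentrated in degree $|x|\ge|F|$ if $y=x$.
\end{proof}

\subsection{Fans in general position}

For the rest of this section, either $Y=\Delta(R)$, or $R=k$ and $Y=\Delta^0$.

\begin{lemma}\label{lem:generic}
For every $\nu$ there are $\nu'$ and $q'$, independent of $G$ and $R$, such that the following holds for $q\ge q'$. Let $F\subseteq S$ with $1\le|F|\le\nu$, and let $Z_0\subseteq Y$ be a subcomplex with at most $\nu$ simplices. Then there is an $F$-fan $Z$ with $Z_0\subseteq Z\subseteq Y$ and at most $\nu'$ simplices. The type of each simplex of $Z$ is contained in a conjugate of $F\cup E$, for the type $E$ of some simplex of $Z_0$.
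\end{lemma}

\begin{proof}
The complex $Y$ is a union of chambers. So each $\tau_i\in Z_0$ is a face of a simplex $\eta_i\in Y$ of type $E_i=F\cup\operatorname{type}(\tau_i)$. Note that $|E_i|\le2\nu$.

If all the $\eta_i$ lie in $g\Delta^0$, write $\eta_i=gu_i\sigma_{E_i}$ with $u_i\in U^-(R)$, and put $Z=\bigcup_i gu_i\Sigma_{E_i}$. This fan contains $Z_0$, has the required types, and has at most $\nu\,b(2\nu)$ simplices. For $Y=\Delta(R)$, Lemma~\ref{lem:bigcell}(b) completes the proof.

For $Y=\Delta^0$, choose $g\in G(k)$ uniformly. Fix $i$, and write $\eta=\eta_i$ and $E=E_i$. The probability that $\eta\notin g\Delta^0$ is at most $3|E|/q$. Condition on $\eta\in g\Delta^0$, and choose $u_i$ uniformly among the possible values. The law of $\gamma=gu_i$ is invariant under left multiplication by the stabilizer of $\eta$. So $\gamma$ is uniform on the coset $\{\gamma:\gamma\sigma_E=\eta\}$. We claim that
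\begin{equation}\label{eq:sphere}
\Pr[\gamma\Sigma_E\not\subseteq\Delta^0]\le 6\,b(|E|)/q\qquad\text{for }q\ge6.
\end{equation}
A union bound over $i$ then proves the lemma.

Each maximal simplex $x\ne\sigma_E$ of $\Sigma_E$ has a facet $\kappa$ whose hyperplane, inside the span of $\sigma_E$, separates $x$ from $\sigma_E$. Let $x'$ be the other maximal simplex of $\Sigma_E$ containing $\kappa$. It is separated from $\sigma_E$ by fewer hyperplanes than $x$ is. We have $\gamma\sigma_E\in\Delta^0$. So if $\gamma\Sigma_E\not\subseteq\Delta^0$, then for some $x$ we have $\gamma x'\in\Delta^0$ and $\gamma x\notin\Delta^0$. It therefore suffices to show, for each $x$, that
\[
\Pr[\gamma\kappa\in\Delta^0\text{ and }\gamma x\notin\Delta^0]\le6/q.
\]

Let $V\le G(k)$ be generated by the root groups with $\alpha(\kappa)=0$ and $\alpha(x')>0$. These roots are positive on $\sigma_E$, so $V$ fixes both $\kappa$ and $\sigma_E$. Condition on the coset $\gamma V$, which determines $\gamma\kappa$. Then $\gamma x$ is uniform in $\gamma Vx$.

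In the link of $\kappa$, the vertices given by $x$ and $x'$ are opposite, and $V$ is the unipotent radical attached to $x'$. So $Vx$ is a big cell. We apply Lemma~\ref{lem:bigcell}(a) twice to the Levi subgroup of $\kappa$. Among the simplices that contain $\gamma\kappa$ and have the type of $x$, a proportion at least $1-3/q$ lies in $\gamma Vx$. If $\gamma\kappa\in\Delta^0$, a proportion at most $3/q$ of them lies outside $\Delta^0$. The conditional probability is thus at most $(3/q)/(1-3/q)\le6/q$. This proves \eqref{eq:sphere}.
\end{proof}

\subsection{Carriers and cone functions}\label{sec:carriers}

Fix $m\ge1$ and put $a=\min(m,r)$. From now on, \emph{bounded} means bounded in terms of $m$ alone, and \emph{$q$ is large} means that $q$ exceeds a number depending on $m$ alone.

Choose a simplex $\rho_0\in Y$ with $|\rho_0|\le a$, and subsets $F_0,\dots,F_a\subseteq S$ of size $a$. For $\tau\in Y$ with $|\tau|\le a$, put $Z_{-1}(\tau)=\bar\tau\cup\bar\rho_0$. For $0\le i\le a$, use Lemma~\ref{lem:generic} to choose an $F_i$-fan
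\[
Z_i(\tau)\ \supseteq\ \bigcup_{\tau'\subseteq\tau}Z_{i-1}(\tau').
\]
For large $q$ this is possible, and by induction on $i$ all these fans have bounded size. We call them the \emph{carriers}.

Let $D$ be a chain complex of free modules in non-negative degrees, with a given basis. We say that $D$ \emph{lives on $Y$} if a simplex $\tau(e)\in Y$ is assigned to each basis element $e$ so that
\begin{itemize}
\item $|\tau(e)|\le\deg e$, and
\item $\partial e$ is a combination of basis elements assigned to faces of $\tau(e)$, possibly $\tau(e)$ itself.
\end{itemize}
For a subcomplex $Z$, let $D(Z)$ be spanned by the basis elements assigned to simplices of $Z$.

\begin{proposition}\label{prop:cone}
Suppose that $D$ lives on $Y$, and that $D(Z)$ is $a$-connective for every carrier $Z$. Then there are linear maps $\Cone\colon D_i\to D_{i+1}$, for $i<a$, with
\[
\partial\Cone+\Cone\partial=\mathrm{id},\qquad
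\Cone(e)\in D\bigl(Z_{\deg e}(\tau(e))\bigr).
\]
In particular, $D$ is $a$-connective. Moreover, $H_a(D)$ is generated by the images of the groups $H_a(D(Z))$, where $Z$ runs over the carriers.
\end{proposition}

\begin{proof}
Suppose that $\Cone$ has been defined below degree $i\le a$, and let $e$ be a basis element of degree $i$. Then $e-\Cone(\partial e)$ is a cycle, and it lies in $D(Z_i(\tau(e)))$. If $i<a$, it bounds a chain there, which we take as $\Cone(e)$. Finally, a cycle $\sum\lambda_ee$ of degree $a$ equals $\sum\lambda_e(e-\Cone(\partial e))$.
\end{proof}

\section{Coboundary expansion of opposite complexes}\label{sec:opp}

\begin{theorem}\label{thm:opp}
Let $m\ge2$ and let $q$ be large. Let $\Delta^0$ be the opposite complex of a split connected reductive group over $k$ with $r$ simple roots. Then $C(\Delta^0)$ is $\min(m,r)$-connective. If $r\ge m$, then
\[
h^{m-2}_{\cb}(\Delta^0;\A)\ge\varepsilon
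\]
for every Abelian group $\A$, where $\varepsilon>0$ depends only on $m$.
\end{theorem}

\begin{proof}
There is nothing to prove if $r=0$. Otherwise, Lemma~\ref{lem:blocks} shows that Proposition~\ref{prop:cone} applies to $D=C(\Delta^0)$, with $\rho_0=\emptyset$. This gives the first assertion.

Now let $r\ge m$ and put $j=m-2$. Choose $F_0,\dots,F_m$ independently and uniformly among the $m$-subsets of $S$. For each choice, fix carriers and a map $\Cone$.

\emph{Step 1: the types that occur in the cone.}
For $E\subseteq S$, let $\cT_{-1}(E)$ be the family of subsets of $E$. Let $\cT_i(E)$ consist of all subsets of conjugates of the sets $E'\cup F_i$, where $E'\in\cT_{i-1}(E)$. These families increase with $E$. By Lemma~\ref{lem:generic}, every type in $Z_i(\tau)$ belongs to $\cT_i(\operatorname{type}\tau)$.

Let $E$ be a uniform $(j+1)$-subset of $S$, independent of the $F_i$. All members of $\cT_i(E)$ have bounded size. We claim that there are bounded numbers $C_i$ such that
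\begin{equation}\label{eq:types}
\Pr[E^*\in\cT_i(E)]\le C_i\,r^{-|E^*|}\qquad\text{for all }E^*\subseteq S.
\end{equation}
For $i=-1$ the probability is at most $(m/r)^{|E^*|}$, and it is zero if $|E^*|>m$. The passage from $\cT_{i-1}$ to $\cT_i$ consists of three operations, and each preserves a bound of the form \eqref{eq:types}.
\begin{itemize}
\item \emph{Union with $F_i$.} The set $F_i$ is independent of $\cT_{i-1}(E)$. So the probability of obtaining $E^*$ is at most
\[
\sum_{E'\subseteq E^*}C_{i-1}\,r^{-|E'|}(m/r)^{|E^*\setminus E'|}\le C_{i-1}(1+m)^{|E^*|}\,r^{-|E^*|}.
\]
\item \emph{Conjugation.} The set $E^*$ has at most $b(|E^*|)$ conjugates, all of the same size.
\item \emph{Passing to subsets.} The set $E^*$ has at most $r^c$ supersets with $c$ further elements, and only boundedly many values of $c$ occur.
\end{itemize}
This proves \eqref{eq:types}.

\emph{Step 2: averaging.}
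Let $\phi$ be a $j$-cochain. For $u\in U^-(k)$, define a $(j-1)$-cochain $\psi$ by $\psi(u\tau')=\phi(u\Cone(\tau'))$. For every $j$-simplex $\tau$, the cone equation gives
\[
(\phi-d\psi)(u\tau)=(d\phi)(u\Cone(\tau)).
\]
Hence $\|\phi-B^j\|$ is at most the probability that the right-hand side is non-zero. Here $u$ is uniform, the $F_i$ are as above, and $\tau$ is drawn according to the weights, so that its type $E$ is uniform.

For a type $E^*$ of size $m$, let $\delta(E^*)$ be the proportion of the simplices of $\Delta^0$ of that type on which $d\phi\ne0$. The group $U^-(k)$ is transitive on the simplices of each type. Therefore $\|d\phi\|=\binom rm^{-1}\sum_{E^*}\delta(E^*)$, and a $u$-translate of a fixed simplex of type $E^*$ lies in the support of $d\phi$ with probability $\delta(E^*)$.

Let $\nu$ bound the size of the carriers. The chain $\Cone(\tau)$ is supported in $Z_{j+1}(\tau)$, so
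\[
\|\phi-B^j\|\le\nu\sum_{|E^*|=m}\Pr[E^*\in\cT_{j+1}(E)]\,\delta(E^*)
\le\nu\,C_{j+1}\,r^{-m}\binom rm\|d\phi\|
\le\nu\,C_{j+1}\|d\phi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
The link $L$ is an opposite complex with $r=\dim L+1\ge j+2$. Apply Theorem~\ref{thm:opp} with $m=j+2$.
\end{proof}

The spectral bound for KMS complexes quoted in \cite{OV1} requires $q$ to grow with $n$. We replace it by a standard argument with projections; compare \cite{FNW,Kas}.

\begin{lemma}\label{lem:spectral}
If $\gamma=4\sqrt{3/q}<1$, then every KMS complex over $\F_q$ is a $\frac{\gamma}{1-\gamma}$-local spectral expander.
\end{lemma}

\begin{proof}
Consider the complex itself or one of its links, with set of types $J$, where $|J|\ge2$. Its chambers form a group generated by the $\cU_s$, $s\in J$. We work in $\ell^2$ of this group, with the uniform probability measure. Let $\Pi_s$ be the orthogonal projection onto the functions that have mean zero on each coset $g\cU_s$. The kernel of $\Omega=\sum_s\Pi_s$ consists of the constants.

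If $s$ and $s'$ are not adjacent in the Dynkin diagram, then $\Pi_s$ and $\Pi_{s'}$ commute, so their product is non-negative. If they are adjacent, the bound for one-dimensional links says that the non-zero eigenvalues of $\Pi_s+\Pi_{s'}$ are at least $1-\sqrt{3/q}$. Squaring gives
\[
\Pi_s\Pi_{s'}+\Pi_{s'}\Pi_s\ge-\sqrt{3/q}\,(\Pi_s+\Pi_{s'}).
\]
A node has at most four neighbours, because proper subdiagrams are spherical. Hence $\Omega^2\ge(1-\gamma)\Omega$, and the non-zero eigenvalues of $\Omega$ are at least $1-\gamma$.

For each $s$, let $f_s$ be a function of mean zero on the vertices of type $s$, viewed as a function on chambers. Then $\Pi_{s'}f_s=0$ for $s'\ne s$. It follows that
\[
(1-\gamma)\Bigl\|\sum_sf_s\Bigr\|^2\le\sum_s\|\Pi_sf_s\|^2\le\sum_s\|f_s\|^2.
\]
So the Rayleigh quotient of the random walk at $(f_s)_s$ satisfies
\[
\frac{\sum_{s\ne s'}\langle f_s,f_{s'}\rangle}{(|J|-1)\sum_s\|f_s\|^2}\le\frac\gamma{1-\gamma}.
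\]
On the functions that are constant on each type, the walk has the simple eigenvalue $1$ and the eigenvalue $-1/(|J|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosys}]
Apply Theorem~\ref{thm:DD} to the $(j+2)$-skeleton of $X$. Theorem~\ref{thm:links}, in degrees at most $j$, provides a constant $\beta$ that depends only on $j$. Lemma~\ref{lem:spectral} provides the spectral hypothesis once $q$ is large in terms of $j$.
\end{proof}

\section{Homology of congruence subgroups}\label{sec:hom}

We use the following fact several times.

\medskip\noindent
$(*)$\quad Suppose that a group generated by elements of $p$-power order acts on a $\Lambda$-module, and acts trivially on the quotients of a finite filtration by submodules. Then it acts trivially.
\medskip

Indeed, let $\pi$ be the operator that averages over the powers of one generator. The kernel of $\pi$ contains no non-zero vector fixed by this generator, so the filtration forces it to be zero.

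\subsection{Chain complexes over $\Delta(R)$}

Let $G$ be split, connected and reductive. Let $I$ be a non-zero proper ideal of $\cO$, and put $R=\cO/I$. Fix a free resolution $\cE$ of $\Lambda$ over $\Lambda[G(\cO)]$. It is also a free resolution over every subgroup. For $H=L_J$, $P_J$ or $P_J^-$, put
\[
\cF(H)=\Lambda[H(R)]\otimes_{H(\cO)}\cE.
\]
All maps below between complexes of this kind are given by $g\otimes e\mapsto g\otimes e$. In particular they commute with each other.

\begin{lemma}\label{lem:levi}
The maps $\cF(L_J)\to\cF(P_J)$ and $\cF(L_J)\to\cF(P_J^-)$ are quasi-isomorphisms. Left multiplication by $N_J(R)$ acts trivially on the homology of $\cF(P_J)$.
\end{lemma}

\begin{proof}
The group $N_J(\cO)$ is a locally finite $p$-group, so it has no higher homology with coefficients in $\Lambda$-modules. It maps onto $N_J(R)$. Hence the projection $P_J\to L_J$ induces an isomorphism
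\[
H_*(P_J(\cO);\Lambda[P_J(R)])\cong H_*(L_J(\cO);\Lambda[L_J(R)]).
\]
This projection is left inverse to the inclusion of $L_J$, and $N_J(R)$ acts trivially on the right-hand side. The argument for $P_J^-$ is the same.
\end{proof}

For a subcomplex $Z\subseteq\Delta(R)$, form the total complex
\[
\cC(Z)=\bigoplus_{\tau\in Z}\bigl(\Lambda[\tau]\otimes_{P_{J(\tau)}(\cO)}\cE\bigr)[\,|\tau|\,].
\]
Here $\tau$ is regarded as a subset of $G(R)$, and $J(\tau)$ is its cotype. The differential combines that of $\cE$ with the alternating sum of the face maps. The complex $\cC(\Delta(R))$ lives on $\Delta(R)$, and left multiplication by $g\in G(R)$ identifies $\cC(Z)$ with $\cC(gZ)$.

For $F\subseteq K\subseteq S$, let $c_K^F$ be the total complex of the cube
\[
J\longmapsto\cF(L_J)[\,|K\setminus J|\,],\qquad K\setminus F\subseteq J\subseteq K.
\]
By Lemma~\ref{lem:levi}, there are quasi-isomorphisms $c_S^F\to\cC(\bar\sigma_F)$, compatible with enlarging $F$.

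\begin{lemma}\label{lem:ST}
The complex $\cC(\Delta(R))$ is $r$-connective.
\end{lemma}

\begin{proof}
Since $\cO$ is a principal ideal domain, $G(k(t))=G(\cO)P_J(k(t))$ for every $J$ \cite[\S8]{St}. So the cosets in $G(\cO)/P_J(\cO)$ are the simplices of the Tits building $\mathcal I$ of $G(k(t))$. Consequently
\[
\cC(\Delta(R))\cong\Lambda[G(R)]\otimes_{G(\cO)}\bigl(C(\mathcal I)\otimes\cE\bigr).
\]
The complex in parentheses consists of free $\Lambda[G(\cO)]$-modules in non-negative degrees. It is $r$-connective by the Solomon--Tits theorem. Tensoring therefore preserves its connectivity.
\end{proof}

The next lemma is the retraction onto a chamber.

\begin{lemma}\label{lem:retract}
Let $\cC^-$ be the total complex of the cube $J\mapsto\cF(P_J^-)[\,|S\setminus J|\,]$. For each $g\in G(R)$ there is a homomorphism
\[
\varrho\colon H_*(\cC(g\Delta^0))\to H_*(\cC^-)
\]
whose composite with $H_*(\cC(\bar x))\to H_*(\cC(g\Delta^0))$ is bijective for every chamber $x$ of $g\Delta^0$.
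\end{lemma}

\begin{proof}
We may take $g=1$. The following maps are natural in $J$ and equivariant for left multiplication by $U^-(R)$:
\[
\Lambda[N_J^-(R)P_J(R)]\otimes_{P_J(\cO)}\cE
\ \xleftarrow{\ \alpha\ }\
\Lambda[P_J^-(R)]\otimes_{L_J(\cO)}\cE
\ \xrightarrow{\ \beta\ }\ \cF(P_J^-).
\]
The total complex of the left-hand terms is $\cC(\Delta^0)$. The map $\alpha$ is a direct sum, indexed by $N_J^-(R)$, of translates of $\cF(L_J)\to\cF(P_J)$. So it is a quasi-isomorphism. On total complexes, put $\varrho=\beta_*\alpha_*^{-1}$.

The middle cube contains the cube $J\mapsto\cF(L_J)$. By Lemma~\ref{lem:levi}, $\alpha$ maps its total complex quasi-isomorphically to $\cC(\bar\sigma)$, and $\beta$ maps it quasi-isomorphically to $\cC^-$. This proves the assertion for $x=\sigma$. The general case follows by equivariance, since $U^-(R)$ is transitive on the chambers of $\Delta^0$.
\end{proof}

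\subsection{Triviality of the action}

\begin{proposition}\label{prop:cube}
Let $m\ge1$ and let $q$ be large. For all $G$, $I$, $\cE$ and $F\subseteq S$, the complex $c_S^F$ is $\min(|F|,m)$-connective.
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=0$ is empty. Applied to the Levi subgroups $L_K$, the induction hypothesis says that $c_K^F$ is $\min(|F|,m)$-connective whenever $K\subsetneq S$. Put $a=\min(m,r)$.

\emph{Step 1: changing $F$.}
For $s\notin F$ there is an exact sequence
\[
0\to c_S^F\to c_S^{F\cup\{s\}}\to c_{S\setminus\{s\}}^F[1]\to0.
\]
By the induction hypothesis and iteration, $H_i(c_S^F)\to H_i(c_S^S)$ is bijective for $i<\min(|F|,m)$. It therefore suffices to prove that $\cC(\bar\rho_0)$ is $a$-connective for one simplex $\rho_0$ with $a$ vertices. Fix such a simplex.

The same bijection, combined with Lemma~\ref{lem:retract}, has the following consequence. If $\rho\in Z\subseteq g\Delta^0$ and $|\rho|=a$, then
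\begin{equation}\label{eq:split}
H_i(\cC(\bar\rho))\longrightarrow H_i(\cC(Z))\xrightarrow{\ \varrho\ }H_i(\cC^-)\qquad\text{is bijective for }i<a.
\end{equation}

\emph{Step 2: the homology of a carrier.}
Construct carriers in $Y=\Delta(R)$ as in Section~\ref{sec:carriers}, all containing $\rho_0$. Let $Z$ be one of them, with apex $\rho$. It has bounded size. So for large $q$ it lies in a translate $g\Delta^0$, by Lemma~\ref{lem:bigcell}(b).

Filter $\cC(Z)/\cC(\bar\rho)$ by the blocks of Lemma~\ref{lem:blocks}. Consider a block with ends $y\subseteq x$, of types $E\subseteq E'$. Then $E\ne\emptyset$ and $|E'|\ge a$. After a translation, Lemma~\ref{lem:levi} shows that the corresponding quotient is quasi-isomorphic to
\[
c_{S\setminus E}^{E'\setminus E}[\,|E|\,].
\]
By the induction hypothesis, its homology vanishes in degrees below $\min(|E'|-|E|,m)+|E|$, and this number is at least $a$.

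Hence $H_i(\cC(\bar\rho))\to H_i(\cC(Z))$ is onto for $i<a$. By \eqref{eq:split}, the map $\varrho$ is bijective on $H_i(\cC(Z))$ for $i<a$. Applying \eqref{eq:split} to $\rho_0$, we find that
\begin{equation}\label{eq:base}
H_i(\cC(\bar\rho_0))\longrightarrow H_i(\cC(Z))\qquad\text{is bijective for }i<a.
\end{equation}

\emph{Step 3: conclusion.}
The complex $D=\cC(\Delta(R))/\cC(\bar\rho_0)$ lives on $\Delta(R)$. For each carrier $Z$, the complex $D(Z)=\cC(Z)/\cC(\bar\rho_0)$ is $a$-connective by \eqref{eq:base}. By Proposition~\ref{prop:cone}, $D$ is $a$-connective, and $H_a(D)$ is generated by the groups $H_a(D(Z))$.

The connecting map to $H_{a-1}(\cC(\bar\rho_0))$ vanishes on each $H_a(D(Z))$, again by \eqref{eq:base}. So it vanishes on $H_a(D)$. Therefore $H_i(\cC(\bar\rho_0))$ injects into $H_i(\cC(\Delta(R)))$ for all $i<a$. The latter group is zero by Lemma~\ref{lem:ST}.
\end{proof}

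\begin{corollary}\label{cor:trivial}
Let $m\ge1$ and let $q$ be large. If $G$ is simple and simply connected, of rank $n$, then $G(\cO)$ acts trivially by conjugation on $H_i(\Gamma(I);\Lambda)$ for $i<\min(m,n)$.
\end{corollary}

\begin{proof}
As $R$ is a product of local rings, $G(R)$ is generated by its root subgroups \cite{Abe}. So $G(\cO)\to G(R)$ is onto. By Shapiro's lemma, $H_*(\cF(G))=H_*(\Gamma(I);\Lambda)$, and left multiplication by $G(R)$ corresponds to conjugation.

The empty simplex gives a subcomplex $\cF(G)\subseteq\cC(\bar\sigma)$. Let $\mathcal Q$ be the quotient. By Proposition~\ref{prop:cube} with $F=S$, the connecting map $H_{i+1}(\mathcal Q)\to H_i(\cF(G))$ is onto for $i<\min(m,n)$.

Let $\alpha$ be a dominant root. It involves every simple root, so its root subgroup lies in $N_J(R)$ for all $J\ne S$. This subgroup acts on $\cC(\bar\sigma)$ by left multiplication. The complex $\mathcal Q$ is filtered by shifts of the $\cF(P_J)$ with $J\ne S$. By Lemma~\ref{lem:levi} and $(*)$, the root subgroup acts trivially on $H_*(\mathcal Q)$, and hence on $H_i(\cF(G))$.

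Every root is $W$-conjugate to a dominant root, and the kernel of the action is normal. So all root subgroups act trivially.
\end{proof}

\section{Coboundary expansion of congruence KMS complexes}\label{sec:cob}

Let $G$ be simple and simply connected, of rank $n$. Let $X$ be a congruence KMS complex with $\Ubar=\bU/\bN$. Fix $1\le j\le n-2$, and assume that $q$ is large in terms of $j$.

\subsection{From $X$ to the group $\bN$}

We use the following standard facts about the twin building of $G(k[t,t^{-1}])$; see \cite[Chapter I]{Abr} and \cite[\S5.8]{AB}. Its negative half $\mathcal B$ is a contractible $n$-dimensional building, with Weyl group $\widetilde W$. Let $\delta(x)\in\widetilde W$ be the codistance of a chamber $x$ of $\mathcal B$ from the standard positive chamber.
\begin{itemize}
\item The chambers with $\delta(x)=1$ span a subcomplex $\widetilde X$. It is $\bU$-equivariantly isomorphic to the coset complex whose simplices of cotype $J$ are the cosets in $\bU/\cU_J$.
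\item The link of a non-empty simplex $\tau$ of cotype $J$ is the building of a Chevalley group of type $J$ over $k$. The codistances of the chambers containing $\tau$ form a coset of $\widetilde W_J$. Write $w(\tau)$ for its shortest element.
\item The chambers containing $\tau$ that have codistance $w(\tau)$ are exactly those opposite, in the link of $\tau$, to the unique chamber with the longest codistance.
\end{itemize}

\begin{proposition}\label{prop:compare}
For $i\le j$ there is a $\bU$-equivariant isomorphism $H_i(X;\Z)\cong H_i(\bN;\Z)$. The same holds with coefficients in $\Lambda$.
\end{proposition}

\begin{proof}
The non-empty simplices of $\widetilde X$ are those with $w(\tau)=1$. If $\tau'\subseteq\tau$, then $w(\tau')$ is either equal to $w(\tau)$ or shorter. So the length of $w(\tau)$ filters $C(\mathcal B)/C(\widetilde X)$.

Fix $w\ne1$. Let $K\subsetneq\widetilde S$ be the set of those $s$ for which $ws$ is longer than $w$. A simplex $\tau$ with $w(\tau)=w$ has cotype contained in $K$. It therefore has a unique face $\rho$ of cotype $K$, and $w(\rho)=w$. For a given such $\rho$, the simplices $\tau\supseteq\rho$ with $w(\tau)=w$ are those that lie in a chamber of codistance $w$. By the third fact above, they are the unions of $\rho$ with the simplices of an opposite complex $\Delta_K^0$ of type $K$.

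Each quotient of the filtration is thus a direct sum of complexes $C(\Delta^0_K)[\,n+1-|K|\,]$. By Theorem~\ref{thm:opp} with $m=j+2$, the homology of such a complex vanishes in degrees below
\[
\min(j+2,|K|)+n+1-|K|\ \ge\ j+3.
\]
In the usual grading, this says that $H_i(\mathcal B,\widetilde X;\Z)=0$ for $i\le j+1$. Since $\mathcal B$ is contractible, the reduced homology of $\widetilde X$ vanishes in degrees at most $j$.

The normal subgroup $\bN$ meets every local group trivially. So it acts freely on $\widetilde X$, and the quotient is $X$. The chain complex of $\widetilde X$, through dimension $j+1$, is therefore the beginning of a free resolution of $\Z$ over $\bN$. This gives the isomorphisms.
\end{proof}

\begin{proposition}\label{prop:action}
For $i\le j$ and every $\Lambda$-module $\A$, the group $\Ubar$ acts trivially on $H^i(X;\A)$.
\end{proposition}

\begin{proof}
The group $\bU$ is generated by $p$-elements. By the universal coefficient theorem, Proposition~\ref{prop:compare} and $(*)$, it suffices to show that $\bU$ acts trivially on $H_i(\bN;\Lambda)$ for $i\le j$.

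Choose $0\ne I\subseteq(t)$ with $\Gamma(I)\subseteq\bN$, and put $M=\bN/\Gamma(I)$. By Corollary~\ref{cor:trivial} with $m=j+1$, the group $\bU$ acts trivially on $H_v(\Gamma(I);\Lambda)$ for $v\le j$. Consider the spectral sequence
\[
H_u\bigl(M;H_v(\Gamma(I);\Lambda)\bigr)\Longrightarrow H_{u+v}(\bN;\Lambda).
\]
By $(*)$, it remains to show that $\bU$ acts trivially on $H_*(M;\A')$ for every trivial $\Lambda$-module $\A'$.

The group $\bU/\Gamma(I)$ maps onto $\prod_fG(\cO/f)$, where $f$ runs over the monic irreducible divisors of $I$ other than $t$. The kernel is a $p$-group. So $M$ has the same $\A'$-homology as its image $\overline M$ in this product. The factors $G(\cO/f)$ are quasisimple and $\overline M$ is normal, so each factor either lies in $\overline M$ or centralizes it. Hence $\bU$ acts on $\overline M$ by inner automorphisms, and these act trivially on homology.
\end{proof}

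\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
The complex $X$ is connected. So (i) and (ii) are equivalent for every $\A$, by Theorem~\ref{thm:cosys} in degrees $0,\dots,j$.

Suppose that $\A$ is a $\Lambda$-module. The group $\Ubar$ acts on $X$ with $p$-groups as stabilizers, and the quotient is a simplex. So the equivariant cohomology $H^*_{\Ubar}(X;\A)$ vanishes in positive degrees. Consider the spectral sequence
\[
H^u\bigl(\Ubar;H^v(X;\A)\bigr)\Longrightarrow H^{u+v}_{\Ubar}(X;\A).
\]
It gives $H^1(\Ubar;\A)=0$. Let $1\le i\le j$, and suppose that $H^v(X;\A)=0$ for $1\le v<i$. Then the transgression is an isomorphism from $H^i(X;\A)^{\Ubar}$ to $H^{i+1}(\Ubar;\A)$. By Proposition~\ref{prop:action},
\begin{equation}\label{eq:first}
H^i(X;\A)\cong H^{i+1}(\Ubar;\A).
\end{equation}
Induction on $i$ shows that (ii) and (iii) are equivalent.

For the last assertion, note that $\bU$ is residually a finite $p$-group, because the subgroups $\Gamma(t^s)$ have trivial intersection. Its non-trivial subgroup $\bN$ therefore maps onto $\Z/p$. By Proposition~\ref{prop:compare}, so does the finitely generated group $H_1(X;\Z)$. This group thus has a direct summand $\Z$ or $\Z/p^e$, with $e\ge1$.

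If $\A$ has $p$-torsion, then $H^1(X;\A)=\operatorname{Hom}(H_1(X;\Z),\A)\ne0$. Suppose instead that $\A\ne p\A$. If the summand is $\Z$, then again $H^1(X;\A)\ne0$. Otherwise $H^2(X;\A)$ contains $\operatorname{Ext}(\Z/p^e,\A)=\A/p^e\A\ne0$. In every case (ii) fails when $j\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
The groups $\bU/\Gamma(t^s)$ are finite $p$-groups, so they satisfy (iii). Their orders tend to infinity with $s$. The number of chambers through a vertex is the order of a local group, and this does not depend on $s$.
\end{proof}

\begin{example}\label{ex:prime}
Let $G=\SL_{n+1}$, and let $f$ be irreducible of large degree. Put $Q=q^{\deg f}$, and let $X$ be the complex of the quotient $\Ubar=\SL_{n+1}(\F_Q)$ obtained by reducing $\bU$ modulo $f$.

Let $\ell\ne p$ be a prime. By Quillen's computation \cite{Qu}, the cohomology $H^*(\Ubar;\F_\ell)$ is additively that of a tensor product of exterior algebras on classes of degree $2d-1$ and polynomial algebras on classes of degree $2d$. Here $d$ runs over the integers with $2\le d\le n+1$ and $\ell\mid Q^d-1$.

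So for $j\le n-2$ and $q\ge q_j$, the complex $X$ is an $\F_\ell$-coboundary expander in degrees at most $j$ if and only if
\[
\ell\nmid Q^d-1\qquad\text{for }2\le d\le j/2+1.
\]
In particular, if $q\ge q_2$ is odd and $n\ge4$, then \eqref{eq:first} gives $H^2(X;\F_2)\cong H^3(\Ubar;\F_2)\ne0$.
\end{example}

\end{document}
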